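\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\pnk}{\mathbb{P}^{n_1}\times\cdots\times\mathbb{P}^{n_k}}
\newcommand{\popo}{\mathbb{P}^1\times\mathbb{P}^1}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ba}{\underline{a}}
\newcommand{\bb}{\underline{b}}
\newcommand{\bc}{\underline{c}}
\newcommand{\bd}{\underline{d}}
\newcommand{\bz}{\underline{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
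\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Hilbert functions of points up to scaling]
{The Hilbert Functions of Arbitrary Sets of Points in $\pnk$:
A Classification up to Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to scaling, which functions $H:\N^k\to\N$ are Hilbert
functions of finite sets of points in a product of $k$ projective spaces.
No Cohen-Macaulay hypothesis is made. If $H(\bz)=1$, then $1+m(H-1)$ is such
a Hilbert function for some $m\geq1$, and then for all large $m$, if and only
if $H$ is bounded and nondecreasing and the vanishing of a partial difference
of $H$ persists in all higher degrees. We deduce this from an exact existence
theorem whose hypothesis is a Macaulay-type growth condition on the partial
differences. It follows that almost every nondecreasing function on a box of
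degrees is the Hilbert function of a set of points. In a fixed ambient space,
we give explicit inequalities that characterize the Hilbert functions of
points, and of $\N^k$-graded algebras, up to a power of $1+\log H$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ be a finite set of points in $\pnk$, and let $I_{\X}$ be its ideal
in the $\N^k$-graded coordinate ring $R$ of this space. The Hilbert function
$H_{\X}(\ba)=\dim_{\kk}(R/I_{\X})_{\ba}$ counts the conditions that $\X$
imposes on forms of degree $\ba\in\N^k$. The subject of this paper is the
problem, posed in \cite[Question 1.1]{VT1} and again in \cite{VT2}, of
deciding which functions occur as $H_{\X}$.

For $k=1$ the answer is due to Geramita, Maroscia, and Roberts \cite{GeMaRo};
see also \cite{GeGrRo}. For $k>1$, the Hilbert functions of arithmetically
Cohen-Macaulay (ACM) sets were described by Giuffrida, Maggioni, and Ragusa
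\cite{GuMaRa} in $\popo$. Van Tuyl \cite{VT2} showed that in general they
correspond to the Hilbert functions of $\N^k$-graded artinian quotients, and
Maican \cite{Mai} extended this to non-reduced schemes. For sets that are not
ACM, these papers and \cite{VT1} provide necessary conditions. The difficulty
is to construct points with a prescribed Hilbert function, because the usual
method of lifting an artinian monomial ideal yields only ACM sets.

Write $\nabla_iH(\ba)=H(\ba+e_i)-H(\ba)$. The most elementary necessary
conditions are that $H(\bz)=1$, that $H$ is bounded and nondecreasing, and that
\[
\nabla_iH(\ba)=0\ \Longrightarrow\ \nabla_iH(\bb)=0
\quad\text{for all }\bb\geq\ba.
\]
We show that, up to scaling, there are no others. More precisely, $H$
satisfies these conditions if and only if $1+m(H-1)$ is the Hilbert function
of a set of distinct points for all $m\gg0$ (Theorem \ref{classification}).
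The idea of classifying numerical invariants up to a multiple comes from Boij
and S\"oderberg \cite{BS}. It was applied to Hilbert functions of modules in
\cite{BSm,KMU}.

The classification follows from a statement that involves no scaling.
Suppose that $H$ is nondecreasing, that $H(\bz)=1$, and that $H$ stabilizes
at a degree $\bd$. We prove (Theorem \ref{existence}) that $H$ is the Hilbert
function of a set of points provided that
\[
\nabla_iH(\bb)\leq\delta\,\bigl(\nabla_iH(\ba)\bigr)^{1+\delta}
\quad\text{for all $i$ and all }\bb\geq\ba,
\]
where $\delta>0$ depends only on $\bd$. The mixed differences of $H$ may have
either sign. Consequently, among the nondecreasing functions that stabilize
at $\bd$ and rise from $1$ to $s$, the proportion that are Hilbert functions
of points tends to $1$ as $s\to\infty$. For $\bd=(2,2)$, by comparison, ACM
sets account for at most $1/42$ of them in the limit. The main ingredient,
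developed in Section 3, is a construction of points whose Hilbert function
jumps by a prescribed amount along an arbitrary staircase, changes little
elsewhere, and has prescribed partial differences equal to zero.

In these results the ambient space is the one dictated by the function,
namely $n_i=H(e_i)-1$, so it grows under scaling. We do not obtain an exact
classification in a fixed space such as $\popo$. The last section gives an
approximate one. There we write down inequalities which characterize the
Hilbert functions of points in a fixed $\pnk$ up to a factor
$(1+\log H)^{3k}$, and those of $\N^k$-graded quotients of $R$ up to a factor
$(1+\log H)^{k-1}$. Neither factor depends on the $n_i$ or on the degree.

\section{Preliminaries: Products of subspaces, persistence, gluing}

We work over an algebraically closed field $\kk$ of characteristic zero (but
see Remark \ref{anyfield}). We write $\N=\{0,1,2,\ldots\}$ and
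$[n]=\{1,\ldots,n\}$, and $e_1,\ldots,e_k$ is the standard basis of $\N^k$.
The set $\N^k$ is ordered coordinatewise, and $\ba\wedge\bb$ and $\ba\vee\bb$
denote the coordinatewise minimum and maximum. A subset $U\subseteq\N^k$ is an
{\it up-set} if $U+\N^k\subseteq U$. Its indicator function is $\one_U$.

Let $R=\kk[x_{i,j}\mid i\in[k],\ 0\leq j\leq n_i]$ with $\deg x_{i,j}=e_i$.
If $Z\subseteq\pnk$ is a nonempty zero-dimensional subscheme, then $I_Z$ is
the ideal generated by the forms vanishing on $Z$, and $H_Z$ is the Hilbert
function of $R/I_Z$. We say that $H:\N^k\to\N$ is a {\it Hilbert function of
points} if $H=H_{\X}$ for a nonempty finite set $\X$ of distinct points in
some $\pnk$, where $n_i=0$ is allowed. Replacing each factor by the span of
the projection of $\X$, we can always take $n_i=H(e_i)-1$. The maximum of
$H_{\X}$ is $|\X|$.

If $A_1,\ldots,A_k$ are subspaces of a commutative $\kk$-algebra, then
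$A^{\ba}:=A_1^{a_1}\cdots A_k^{a_k}$ denotes the span of all products having
$a_i$ factors from $A_i$ for each $i$. In particular $A^{\bz}=\kk$. For a
finite set $Y$, let $\kk^Y$ be the algebra of functions from $Y$ to $\kk$.

\begin{lemma}\label{subspaces}
\begin{enumerate}
\item[$(i)$] If $Z\subseteq\pnk$ is zero-dimensional, then there are subspaces
$A_i\subseteq H^0(\cO_Z)$, each containing $1$, such that
$H_Z(\ba)=\dim_{\kk}A^{\ba}$ for all $\ba$.
\item[$(ii)$] If $Y$ is a nonempty finite set and
$A_1,\ldots,A_k\subseteq\kk^Y$ are subspaces containing $1$, then
$\ba\mapsto\dim_{\kk}A^{\ba}$ is a Hilbert function of points.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(i)$, choose coordinates so that no $x_{i,0}$ vanishes at a point of $Z$.
Let $A_i$ be spanned by the restrictions of the $x_{i,j}/x_{i,0}$. Then
dehomogenization maps $R_{\ba}$ onto $A^{\ba}$ with kernel $(I_Z)_{\ba}$.

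For $(ii)$, choose a basis $1,f_{i,1},\ldots,f_{i,n_i}$ of $A_i$. Let $\X$ be
the image of the map $Y\to\pnk$ with components
$[1:f_{i,1}:\cdots:f_{i,n_i}]$. Substitution maps $R_{\ba}$ onto $A^{\ba}$
with kernel $(I_{\X})_{\ba}$.
\end{proof}

An {\it edge} is a pair $(\ba,i)\in\N^k\times[k]$, which we picture as joining
$\ba$ to $\ba+e_i$. The {\it step} of a function $H$ on this edge is
$\nabla_iH(\ba):=H(\ba+e_i)-H(\ba)$. We say that $H$ {\it stabilizes at $\bd$}
if $\nabla_iH(\ba)=0$ whenever $a_i\geq d_i$. Equivalently,
$H(\ba)=H(\ba\wedge\bd)$ for all $\ba$.

\begin{definition}\label{persistent}
A function $H:\N^k\to\N$ is {\it persistent} if
\begin{enumerate}
\item[$(i)$] $H(\bz)=1$ and $H$ is bounded,
\item[$(ii)$] $\nabla_iH(\ba)\geq0$ for every edge $(\ba,i)$, and
\item[$(iii)$] $\nabla_iH(\ba)=0$ implies $\nabla_iH(\bb)=0$ for all
$\bb\geq\ba$.
\end{enumerate}
\end{definition}

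If $H$ is persistent, then by $(i)$ and $(ii)$ there are integers $d_i$ with
$\nabla_iH(d_ie_i)=0$. By $(iii)$, $H$ stabilizes at $(d_1,\ldots,d_k)$. The
next lemma is essentially in \cite[Section 3]{VT1}.

\begin{lemma}\label{necessary}
The Hilbert function of a zero-dimensional subscheme of $\pnk$ is persistent.
\end{lemma}

\begin{proof}
Use Lemma \ref{subspaces} $(i)$. The spaces $A^{\ba}$ lie in a finite
dimensional algebra, and $A^{\ba}\subseteq A^{\ba+e_i}$ because $1\in A_i$.
If equality holds, then multiplying by $A^{\bb-\ba}$ gives
$A^{\bb}=A^{\bb+e_i}$.
\end{proof}

The following lemma explains why it is $H-1$ that should be scaled.

\begin{lemma}\label{gluing}
If $H$ and $H'$ are Hilbert functions of points, then so is $H+H'-1$.
\end{lemma}

\begin{proof}
Represent $H$ and $H'$ by subspaces $A_i\subseteq\kk^Y$ and
$A'_i\subseteq\kk^{Y'}$. We may assume that $Y\cap Y'$ consists of a single
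element $y$. Let $M_{\ba}$ and $M'_{\ba}$ consist of the functions in
$A^{\ba}$ and $(A')^{\ba}$ that vanish at $y$, extended by zero to $Y\cup Y'$.
Since $A^{\ba}=\kk\oplus M_{\ba}$, we have
$M_{\ba+\bb}=M_{\ba}+M_{\bb}+M_{\ba}M_{\bb}$, and likewise for $M'$. Moreover
$M_{\ba}M'_{\bb}=0$. Hence the subspaces
$B_i:=\kk\oplus M_{e_i}\oplus M'_{e_i}$ of $\kk^{Y\cup Y'}$ satisfy
$B^{\ba}=\kk\oplus M_{\ba}\oplus M'_{\ba}$. Now apply
Lemma \ref{subspaces} $(ii)$.
\end{proof}

Without scaling, a persistent function need not be a Hilbert function of
points, even if it is the Hilbert function of a scheme.

\begin{example}\label{fourfactors}
Let $k=4$ and $H(\ba)=1+\min\{2,\#\{i\mid a_i>0\}\}$. This is the Hilbert
function of $\operatorname{Spec}\kk[x,y]/(x,y)^2$, embedded in $(\pr^1)^4$ by
four pairwise independent linear forms in $x$ and $y$. A reduced set $\X$ with
$H_{\X}=H$ would have three points, and each projection would identify exactly
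one pair of them. There are only three pairs, so two projections, say the
$i^{th}$ and the $j^{th}$, would identify the same pair. Then
$H_{\X}(e_i+e_j)=2$, a contradiction.
\end{example}

\section{Sets of points with a prescribed jump}

In this section we fix $\bd\neq\bz$ and set
$P:=\{\ba\in\N^k\mid\ba\leq\bd\}$. Our aim is to construct Hilbert functions
that are close to a multiple of $\one_U$ and whose steps vanish on a given set
of edges. We first say which sets of edges and which up-sets are allowed.

\begin{definition}\label{pattern}
A set $T$ of edges is a {\it pattern} if
\begin{enumerate}
\item[(T1)] $(\ba,i)\in T$ whenever $a_i\geq d_i$,
\item[(T2)] $(\ba,i)\in T$ implies $(\bb,i)\in T$ for all $\bb\geq\ba$, and
\item[(T3)] $(\ba,h)\in T$ and $(\ba+e_h,i)\in T$ imply $(\ba,i)\in T$.
\end{enumerate}
An edge $(\ba,i)$ {\it enters} an up-set $U$ if $\ba\notin U$ and
$\ba+e_i\in U$. We call $U$ {\it compatible} with $T$ if $U\neq\emptyset$,
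$\bz\notin U$, and no edge of $T$ enters $U$.
\end{definition}

For the rest of the section, $T$ is a pattern and $U$ is an up-set compatible
with $T$. Set $J(\ba):=\{i\in[k]\mid(\ba,i)\notin T\}$.

\begin{lemma}\label{descent}
Suppose that $\bc\geq\ba$ and that $c_l=a_l$ for all $l\in J(\ba)$. Then
$\bc\in U$ if and only if $\ba\in U$, and $(\bc,i)\in T$ if and only if
$(\ba,i)\in T$.
\end{lemma}

\begin{proof}
There is an increasing path from $\ba$ to $\bc$ whose edges have directions
outside $J(\ba)$. All these edges lie in $T$ by (T2). None of them enters $U$,
which gives the first assertion. For the second, use (T2) in one direction,
and apply (T3) backwards along the path for the other.
\end{proof}

By (T1), the lemma applies to the pair $\ba\wedge\bd\leq\ba$. Thus
\begin{equation}\label{truncate}
\ba\in U\iff\ba\wedge\bd\in U,\qquad
(\ba,i)\in T\iff(\ba\wedge\bd,i)\in T.
\end{equation}
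In particular, there are only finitely many pairs $(T,U)$ for the given $\bd$.

We next encode $(T,U)$ by a family of subsets of a finite set. A {\it rule} is
either a pair $(\bb,0)$ with $\bb\in U\cap P$, or an edge $(\bb,i)\in T$ with
$\bb\in P$. Let $\cR$ be the finite set of rules. Let $\Omega$ be the set of
all pairs $(J,\varphi)$, where $J\subseteq[k]$ and $\varphi$ is a function
which assigns to each rule $\rho=(\bb,i)$ with $i\in J\cup\{0\}$ a pair
\[
\varphi(\rho)=(l,j)\quad\text{with }l\in J\text{ and }1\leq j\leq b_l.
\]
For some $J$ there may be no such $\varphi$. A {\it label} is a function
$v:\cR\to[\max_l d_l]$. For $l\in[k]$ and a label $v$, set
\[
S(l,v):=\{(J,\varphi)\in\Omega\mid
\varphi(\rho)=(l,v(\rho))\text{ for some $\rho$ in the domain of }\varphi\}.
\]
Note that $l\in J$ for every $(J,\varphi)\in S(l,v)$. For $\ba\in\N^k$, an
{\it $\ba$-set} is a subset of $\Omega$ of the form
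\begin{equation}\label{aset}
S=\bigcup_{l=1}^k\ \bigcup_{j=1}^{a_l}S(l,v_{l,j}),
\end{equation}
where the $v_{l,j}$ are labels, not necessarily distinct. The only $\bz$-set
is $\emptyset$.

\begin{lemma}\label{covering}
With the notation above:
\begin{enumerate}
\item[$(i)$] If $\ba\in U$, then $\Omega$ is an $\ba$-set.
\item[$(ii)$] If $(\ba,i)\in T$, then every $(\ba+e_i)$-set is contained in an
$\ba$-set.
\item[$(iii)$] If $\ba\notin U$, then every $\ba$-set is a proper subset of
$\Omega$. In particular, $\Omega\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be as in (\ref{aset}), and let $\rho=(\bb,i)$ be a rule with
$\bb\leq\ba$. For all $l$ and all $j\leq b_l$, change the value
$v_{l,j}(\rho)$ to $j$. Leave all other values of the labels unchanged, and
call the resulting $\ba$-set $S_\rho$. If $\rho$ is in the domain of
$\varphi$, then $\varphi(\rho)=(l,j)$ with $j\leq b_l$, so
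$(J,\varphi)\in S_\rho$. If $\rho$ is not in the domain of $\varphi$, then
$(J,\varphi)$ lies in $S_\rho$ exactly when it lies in $S$. Therefore
\[
S_\rho=S\cup\{(J,\varphi)\in\Omega\mid i\in J\cup\{0\}\}.
\]

If $\ba\in U$, then $\rho=(\ba\wedge\bd,0)$ is a rule by (\ref{truncate}), and
$S_\rho=\Omega$. This proves $(i)$.

If $(\ba,i)\in T$, then $\rho=(\ba\wedge\bd,i)$ is a rule by (\ref{truncate}).
Any $(\ba+e_i)$-set has the form $S\cup S(i,v)$ with $S$ an $\ba$-set, and it
is contained in $S_\rho$. This proves $(ii)$.

Finally, let $\ba\notin U$, let $S$ be as in (\ref{aset}), and put $J=J(\ba)$.

{\it Claim.} If $\rho=(\bb,i)$ is a rule with $i\in J\cup\{0\}$, then
$b_l>a_l$ for some $l\in J$.

{\it Proof of the Claim.} Otherwise Lemma \ref{descent} applies to
$\bc=\ba\vee\bb$. If $i=0$, then $\bc\in U$, and so $\ba\in U$. If $i\in J$,
then $(\bc,i)\in T$ by (T2), and so $(\ba,i)\in T$. Both conclusions are
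false.\hfill$\Box$

For each such rule $\rho$, choose $l$ as in the Claim. Since $b_l>a_l$, we can
choose $j\in[b_l]$ different from $v_{l,1}(\rho),\ldots,v_{l,a_l}(\rho)$. Put
$\varphi(\rho)=(l,j)$. Then $(J,\varphi)$ is an element of $\Omega$ that lies
in none of the sets in the union (\ref{aset}). This proves $(iii)$.
\end{proof}

We now use $\Omega$ to index the coordinates of a grid.

\begin{proposition}\label{jump}
Let $r=|\Omega|$, and let $\sigma$ be a positive integer. There is a
nondecreasing function $g:\N^k\to\N$ with $g(\bz)=0$ such that
\begin{enumerate}
\item[$(i)$] $\nabla_ig(\ba)=0$ for all $(\ba,i)\in T$,
\item[$(ii)$] $g(\ba)\leq r3^r\sigma^{1-1/r}$ for all $\ba$, and
\item[$(iii)$] $1+g+m\one_U$ is a Hilbert function of points for every integer
$m$ with $0\leq m\leq\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $t=\lceil\sigma^{1/r}\rceil$ and $\Gamma=\{0,1,\ldots,t\}^{\Omega}$. For
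$S\subseteq\Omega$, let $F_S\subseteq\kk^{\Gamma}$ be the space of functions
that depend only on the coordinates in $S$. Then $F_SF_{S'}=F_{S\cup S'}$.
Define $A_l:=\sum_vF_{S(l,v)}$, the sum being taken over all labels. It
follows that
\[
A^{\ba}=\sum_{S\text{ an $\ba$-set}}F_S.
\]
By Lemma \ref{covering}, $A^{\ba}=\kk^{\Gamma}$ if $\ba\in U$, and
$A^{\ba}=A^{\ba+e_i}$ if $(\ba,i)\in T$.

Let $Y_0$ be the set of elements of $\Gamma$ with at least one coordinate
equal to $0$.

{\it Claim.} If $\ba\notin U$, then restriction to $Y_0$ is injective on
$A^{\ba}$.

{\it Proof of the Claim.} For $x\in\Gamma$ and $C\subseteq\Omega$, let $x^C$
be obtained from $x$ by setting the coordinates in $C$ to $0$. If $f$ does not
depend on the coordinate $\omega$, then
\[
\sum_{C\subseteq\Omega}(-1)^{|C|}f(x^C)=0,
\]
as one sees by pairing $C$ with $C\cup\{\omega\}$ for $\omega\notin C$. By
Lemma \ref{covering} $(iii)$ and linearity, this identity holds for every
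$f\in A^{\ba}$. It expresses $f(x)$ in terms of values of $f$ on
$Y_0$.\hfill$\Box$

We have $|\Gamma\setminus Y_0|=t^r\geq\sigma$. So for $0\leq m\leq\sigma$ we
can form a set $Y_m\subseteq\Gamma$ by adding $m$ elements to $Y_0$. Let
$H_m(\ba)$ be the dimension of the restriction of $A^{\ba}$ to $Y_m$. Since
restriction is a homomorphism of algebras, Lemma \ref{subspaces} $(ii)$ shows
that $H_m$ is a Hilbert function of points. If $\ba\in U$, then
$H_m(\ba)=|Y_0|+m$. If $\ba\notin U$, then $H_m(\ba)=\dim_{\kk}A^{\ba}$ by the
Claim. Hence $H_m=H_0+m\one_U$.

Thus $g:=H_0-1$ is nondecreasing and satisfies $(i)$ and $(iii)$. Property
$(ii)$ follows from
\[
|Y_0|=(t+1)^r-t^r\leq r(t+1)^{r-1}
\quad\text{and}\quad t+1\leq3\sigma^{1/r}.\qedhere
\]
\end{proof}

\begin{remark}
Describing an up-set by asking which unions of sets cover a ground set is a
standard device in secret sharing, due to Ito, Saito, and Nishizeki
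\cite{ISN}. Lemma \ref{covering} adapts it to multisets, and imposes the
equalities prescribed by $T$ at the same time. Proposition \ref{jump} is
similar in spirit to Haight's construction \cite{Ha} of a subset of a cyclic
group whose difference set is the whole group while a given iterated sumset is
not.
\end{remark}

\section{The Hilbert functions of sets of points}

The error term $g$ in Proposition \ref{jump} does not depend on $m$. This
allows us to subtract all the error terms from a given function first, and
then to decompose what is left into jumps. The result is our main existence
theorem.

\begin{theorem}\label{existence}
For every $\bd\in\N^k$ there is a real number $\delta=\delta(\bd)$, with
$0<\delta\leq\frac12$, that has the following property. Let $H:\N^k\to\N$ be a
nondecreasing function with $H(\bz)=1$ that stabilizes at $\bd$. If
\begin{equation}\label{growth}
\nabla_iH(\bb)\leq\delta\,\bigl(\nabla_iH(\ba)\bigr)^{1+\delta}
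\quad\text{for all }i\in[k]\text{ and all }\bb\geq\ba,
\end{equation}
then $H$ is the Hilbert function of a set of distinct points in $\pnk$, where
$n_i=H(e_i)-1$.
\end{theorem}

\begin{proof}
If $\bd=\bz$, then $H$ is the Hilbert function of one point. So assume that
$\bd\neq\bz$, and let $P$ be as in Section 3. Let $\cU$ be the finite set of
nonempty up-sets $U$ such that $\bz\notin U$ and $\one_U$ stabilizes at $\bd$.
Let $r$ be the largest value of $|\Omega|$ over the finitely many compatible
pairs $(T,U)$. The bound in Proposition \ref{jump} $(ii)$ holds with this $r$
for every such pair. Set
\[
Q:=|\cU|,\qquad L:=k|P|,\qquad\delta:=\frac{1}{(L+1)\,Q\,r\,3^r}.
\]
Since $\nabla_iH(\ba)=\nabla_iH(\ba\wedge\bd)$, the steps of $H$ take at most
$L$ different values. For $U\in\cU$, let $\sigma(U)$ be the smallest step of
$H$ on an edge that enters $U$.

{\it Claim.} For each $U\in\cU$ there is a function $g_U:\N^k\to\N$ with
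$g_U(\bz)=0$ such that
\begin{enumerate}
\item[$(a)$] $0\leq\nabla_ig_U(\ba)\leq\frac1Q\nabla_iH(\ba)$ for every edge
$(\ba,i)$, and
\item[$(b)$] $1+g_U+m\one_U$ is a Hilbert function of points for every integer
$m$ with $0\leq m\leq\sigma(U)$.
\end{enumerate}

{\it Proof of the Claim.} Write $\sigma=\sigma(U)$. If $\sigma=0$, take
$g_U=0$. Otherwise (\ref{growth}), applied with $\bb=\ba$ to an edge with step
$\sigma$, gives
\begin{equation}\label{large}
\sigma^{\delta}\geq1/\delta\geq2.
\end{equation}
Put $\lambda_j=\sigma^{1-j\delta}$. The $L+1$ intervals
$[\lambda_{j+1},\lambda_j)$ with $0\leq j\leq L$ are disjoint, so one of them
contains no step of $H$. For this $j$, set
\[
T:=\{(\ba,i)\mid\nabla_iH(\ba)<\lambda_{j+1}\}
=\{(\ba,i)\mid\nabla_iH(\ba)<\lambda_j\}.
\]
We check that $T$ is a pattern. Condition (T1) holds because $H$ stabilizes at
$\bd$. If $(\ba,i)\in T$ and $\bb\geq\ba$, then (\ref{growth}) gives
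\[
\nabla_iH(\bb)<\lambda_{j+1}^{1+\delta}\leq\lambda_{j+1}\sigma^{\delta}
=\lambda_j,
\]
which is (T2). If $(\ba,h)$ and $(\ba+e_h,i)$ lie in $T$, then by monotonicity
and (\ref{large}),
\[
\nabla_iH(\ba)\leq H(\ba+e_h+e_i)-H(\ba)<2\lambda_{j+1}\leq\lambda_j,
\]
which is (T3). An edge entering $U$ has step at least
$\sigma\geq\lambda_j$, so $U$ is compatible with $T$.

Let $g_U$ be the function that Proposition \ref{jump} provides for $T$, $U$,
and $\sigma$. Then $(b)$ holds, and $(a)$ holds on the edges of $T$. Suppose
that $(\ba,i)\notin T$. Using $(L+1)\delta\leq1/r$ and (\ref{large}), we get
\[
\nabla_iH(\ba)\geq\sigma^{1-L\delta}\geq\sigma^{\delta}\sigma^{1-1/r}
\geq Q\,r3^r\sigma^{1-1/r}\geq Q\,\nabla_ig_U(\ba).
\]
So $(a)$ holds on these edges too.\hfill$\Box$

Set $f:=H-1-\sum_{U\in\cU}g_U$. Then $f$ is integer valued, $f(\bz)=0$, and
$(a)$ gives
\[
0\leq\nabla_if(\ba)\leq\nabla_iH(\ba)\quad\text{for every edge }(\ba,i).
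\]
Hence $f$ is nondecreasing and stabilizes at $\bd$. Each of the sets
$\{\ba\mid f(\ba)\geq p\}$ with $1\leq p\leq f(\bd)$ therefore lies in $\cU$,
and $f$ is the sum of their indicator functions. So
$f=\sum_{U\in\cU}m_U\one_U$ with $m_U\in\N$. On any edge that enters $U$ we
have $m_U\leq\nabla_if(\ba)\leq\nabla_iH(\ba)$, and thus $m_U\leq\sigma(U)$.
Since
\[
H-1=\sum_{U\in\cU}(g_U+m_U\one_U),
\]
the theorem follows from $(b)$ and Lemma \ref{gluing}.
\end{proof}

For functions without small nonzero steps, the necessary and the sufficient
conditions coincide.

\begin{corollary}\label{largesteps}
Suppose that $H:\N^k\to\N$ stabilizes at $\bd$. Set $s=H(\bd)$ and
$\delta=\delta(\bd)$, and suppose that every nonzero step of $H$ is at least
$\delta^{-1}s^{1/(1+\delta)}$. Then $H$ is a Hilbert function of points if and
only if $H$ is persistent.
\end{corollary}

\begin{proof}
Lemma \ref{necessary} gives one direction. Conversely, let $H$ be persistent.
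If $\nabla_iH(\ba)=0$, then both sides of (\ref{growth}) vanish. Otherwise the
right side is at least $\delta^{-\delta}s\geq s$, while the left side is at
most $s$. So Theorem \ref{existence} applies.
\end{proof}

The classification up to scaling now follows.

\begin{theorem}\label{classification}
Let $H:\N^k\to\N$ be a numerical function. The following are equivalent:
\begin{enumerate}
\item[$(i)$] $H$ is persistent.
\item[$(ii)$] For every sufficiently large integer $m$, the function
$1+m(H-1)$ is the Hilbert function of a set of distinct points in a product of
$k$ projective spaces.
\item[$(iii)$] For some integer $m\geq1$, the function $1+m(H-1)$ is the
Hilbert function of a zero-dimensional subscheme of a product of $k$
projective spaces.
\end{enumerate}
\end{theorem}

\begin{proof}
For $m\geq1$, the function $1+m(H-1)$ is persistent if and only if $H$ is.
Hence $(iii)\Rightarrow(i)$ by Lemma \ref{necessary}, and
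$(ii)\Rightarrow(iii)$ is trivial. Assume $(i)$, and suppose that $H$
stabilizes at $\bd$. Then $1+m(H-1)$ stabilizes at $\bd$, its nonzero steps are
at least $m$, and its maximum is at most $mH(\bd)$. For large $m$ we have
$m\geq\delta^{-1}(mH(\bd))^{1/(1+\delta)}$, so Corollary \ref{largesteps}
gives $(ii)$.
\end{proof}

We can also count Hilbert functions. Let $E(P)$ denote the number of linear
extensions of the partially ordered set $P=\{\ba\mid\ba\leq\bd\}$.

\begin{corollary}\label{almostall}
Fix $\bd\neq\bz$ and set $N=|P|$. Consider the nondecreasing functions
$H:\N^k\to\N$ that stabilize at $\bd$ and have $H(\bz)=1$ and $H(\bd)=s$. As
$s\to\infty$, the proportion of them that are Hilbert functions of points tends
to $1$, and the number of these Hilbert functions is
\[
(1+o(1))\,E(P)\,\frac{s^{N-2}}{(N-2)!}.
\]
The proportion that are Hilbert functions of ACM sets is at most
$1/E(P)+o(1)$.
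\end{corollary}

\begin{proof}
The functions in question are determined by their values on $P$. Exactly
$E(P)\binom{s-2}{N-2}$ of them are injective on $P$. Set
$\gamma=\delta^{-1}s^{1/(1+\delta)}=o(s)$. The number of functions whose values
at some two elements of $P$ differ by less than $\gamma$ is
$O(\gamma s^{N-3})=o(s^{N-2})$. For each of the remaining functions,
$\nabla_iH(\ba)$ is zero if $a_i\geq d_i$ and is at least $\gamma$ otherwise.
Such a function is persistent, and Corollary \ref{largesteps} applies to it.

If $H$ comes from an ACM set, then by \cite[Theorem 3.11]{VT2} we have
$H(\ba)=\sum_{\bb\leq\ba}G(\bb)$, where $G$ is the Hilbert function of an
artinian quotient. The function $G$ is nonnegative and supported on $P$, it has
$G(\bz)=1$, and its values sum to $s$. There are at most
$\binom{s+N-3}{N-2}$ such $G$.
\end{proof}

For $k=2$, the number $E(P)$ counts the standard Young tableaux of a
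rectangular shape. It equals $42$ for $\bd=(2,2)$.

\begin{corollary}\label{consequences}
\begin{enumerate}
\item[$(i)$] If a linear inequality $\sum_{\ba\in P}c_{\ba}(H(\ba)-1)\geq0$
holds for all Hilbert functions of points, then it holds for every
nondecreasing function $H$ with $H(\bz)=1$.
\item[$(ii)$] Every nonempty up-set $U\subseteq\N^k$ is the set of degrees in
which some finite set of points imposes independent conditions.
\end{enumerate}
\end{corollary}

\begin{proof}
A function with $H(\bz)=1$ that stabilizes at $\bd$ and is strictly increasing
on $P$ is persistent. By Theorem \ref{classification}, the inequality in $(i)$
holds for all such functions. Homogeneity and continuity then give $(i)$.

In $(ii)$ we may assume that $\bz\notin U$. Choose $\bd$ above all minimal
elements of $U$, and write $|\ba|=\sum_ia_i$. Set $H(\ba)=2+|\bd|$ for
$\ba\in U$, and $H(\ba)=1+|\ba\wedge\bd|$ otherwise. Then $\nabla_iH(\ba)=0$
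exactly when $\ba\in U$ or $a_i\geq d_i$, so $H$ is persistent. Since $H$
attains its maximum exactly on $U$, Theorem \ref{classification} gives $(ii)$.
\end{proof}

\begin{remark}\label{anyfield}
The subspaces in Proposition \ref{jump} are spanned by indicator functions, and
this property is preserved by restriction and by the gluing of Lemma
\ref{gluing}. Hence Theorem \ref{existence} holds over every field, with points
whose coordinates are all $0$ or $1$.
\end{remark}

\begin{remark}
We have not tried to optimize $\delta$, but it must depend on $\bd$. Indeed,
let $k=1$ and $d\geq2$. For large $n$, the function whose nonzero steps are
$n,\ldots,n$ ($d-1$ times) followed by $\lfloor\delta n^{1+\delta}\rfloor$
satisfies (\ref{growth}). Macaulay's bound \cite{Ma} allows the last step to be
at most $n^{d/(d-1)}$. So $\delta(d)\leq1/(d-1)$.
\end{remark}

\begin{remark}
There is no comparable classification if one scales $\log H$ in place of $H-1$.
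Given a matroid on $[k]$ with rank function $\operatorname{rk}$, set
$H_q(\ba)=q^{\operatorname{rk}\{i\,\mid\,a_i>0\}}$. Then $H_q$ is a Hilbert
function of points if and only if there is an almost affine code for the
matroid, that is, a set $Y\subseteq[q]^k$ whose projection to each set $J$ of
coordinates has $q^{\operatorname{rk}J}$ elements. In one direction, evaluate
$H_q$ in large degrees supported on $J$. In the other, let $A_i$ consist of the
functions of the $i^{th}$ coordinate. The matroids that have such a code for
some $q\geq2$ are the entropic matroids, and K\"uhne and Yashfe proved that no
algorithm recognizes them; see \cite[Section 1.1]{KY}.
\end{remark}

\section{Hilbert functions in a fixed multi-projective space}

We now fix positive integers $n_1,\ldots,n_k$. Exact results on Hilbert
functions of quotients of $R$ are available in special cases, such as the
coordinate ring of $\popo$ \cite{Fa}. We use the bilex ideals of Aramova,
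Crona, and De Negri \cite{ACD} to obtain approximate results in general.

Let $W_i$ be the set of monomials in $x_{i,1},\ldots,x_{i,n_i}$. We give $W_i$
the pure lexicographic order (not refined by degree) with
$x_{i,n_i}>\cdots>x_{i,1}$. Let $W$ be the set of products $w=w_1\cdots w_k$
with $w_i\in W_i$, and let $W(\ba)=\{w\in W\mid\deg w\leq\ba\}$. Homogenizing
with the variables $x_{i,0}$ gives a bijection $w\mapsto w^{(\ba)}$ from
$W(\ba)$ to the set of monomials of $R$ of degree $\ba$. For $w\in W$ define
\[
\ell(w,\ba):=\#\{v\in W(\ba)\mid v_i\leq w_i\text{ for all }i\}
=\prod_{i=1}^k\#\{z\in W_i\mid z\leq w_i,\ \deg z\leq a_i\}.
\]
This number is nondecreasing in $\ba$, and $\ell(v,\ba)\leq\ell(w,\ba)$ if $v$
divides $w$. An {\it order ideal} is a set of monomials that is closed under
taking divisors.

The next lemma follows from the existence of multilex ideals; see
\cite[Theorem 4.14]{ACD} for $k=2$ and \cite{Ab} in general. We include the
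compression argument for completeness.

\begin{lemma}\label{multilex}
Let $G$ be the Hilbert function of an $\N^k$-graded quotient of $R$, and let
$\bd\in\N^k$. Then at least $G(\bd)$ monomials $w\in W(\bd)$ satisfy
$\ell(w,\ba)\leq G(\ba)$ for all $\ba\leq\bd$.
\end{lemma}

\begin{proof}
The monomials of degree $\leq\bd$ outside an initial ideal form a finite order
ideal $\cO$, which has $G(\ba)$ elements in each degree $\ba\leq\bd$. Fix $i$.
For each monomial $u$ in the other groups of variables, the monomials $z$ in
$x_{i,0},\ldots,x_{i,n_i}$ with $zu\in\cO$ form an order ideal. Replace this
order ideal, degree by degree, with the same number of lexicographically
smallest monomials, taking $x_{i,0}$ as the least variable. By Macaulay's
theorem \cite{Ma} the result is again an order ideal. The replacement preserves
inclusions, so $\cO$ remains an order ideal, with the same number of elements
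in each degree.

If this operation changes $\cO$, it lowers the sum of the lexicographic
positions of the $k$ factors of all elements of $\cO$. Hence we may assume that
$\cO$ is unchanged by it for every $i$. Now let $w^{(\bd)}\in\cO$ and
$\ba\leq\bd$. If $v\in W(\ba)$ and $v_i\leq w_i$ for all $i$, then
$v^{(\bd)}\in\cO$, and so its divisor $v^{(\ba)}$ is in $\cO$. Thus
$\ell(w,\ba)\leq G(\ba)$.
\end{proof}

\begin{theorem}\label{algebras}
Let $G:\N^k\to\N$ satisfy $G(\bz)=1$, and set
\[
G^*(\bd):=\#\{w\in W(\bd)\mid\ell(w,\ba)\leq G(\ba)
\text{ for all }\ba\leq\bd\}.
\]
\begin{enumerate}
\item[$(i)$] If $G$ is the Hilbert function of an $\N^k$-graded quotient of
$R$, then $G\leq G^*$.
\item[$(ii)$] Conversely, if $G\leq G^*$, then some $\N^k$-graded quotient of
$R$ has a Hilbert function $G'$ with
\[
G\leq G'\leq G\,(1+\log G)^{k-1}.
\]
Here the right side is read as $0$ where $G=0$.
\end{enumerate}
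\end{theorem}

\begin{proof}
Part $(i)$ is Lemma \ref{multilex}. For $(ii)$ we show that $G'=G^*$ works.
Suppose that $w$ is counted by $G^*(\bd)$. A divisor of $w^{(\bd)}$ has the
form $v^{(\bb)}$, where $v$ divides $w$ and $\bb\leq\bd$, and then $v$ is
counted by $G^*(\bb)$. So these monomials $w^{(\bd)}$, for all $\bd$, form an
order ideal, and $G^*$ is a Hilbert function.

A monomial $w\in W(\bd)$ is determined by the $k$ positive integers whose
product defines $\ell(w,\bd)$. Hence $G^*(\bd)$ is at most the number of
$k$-tuples of positive integers with product at most $V=G(\bd)$. This number is
$0$ if $V=0$. Otherwise it is at most
$V(\sum_{p=1}^V1/p)^{k-1}\leq V(1+\log V)^{k-1}$.
\end{proof}

For $k=1$ there is no loss, and the theorem is a restatement of Macaulay's.
To treat points we need one more estimate. For $z\in W_i$, set
\[
\beta(z):=\#\{y\in W_i\mid y\leq z,\ \deg y\leq\deg z\}.
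\]

\begin{lemma}\label{harmonic}
For every positive integer $V$, the sum of $1/\beta(z)$ over all $z\in W_i$
with $\beta(z)\leq V$ is at most $(1+\log V)^3$.
\end{lemma}

\begin{proof}
Let $z$ be the $c^{th}$ smallest monomial of degree $p\geq1$. The monomials
counted by $\beta(z)$ form an order ideal with $c$ elements of degree $p$. Let
$h_q$ be its number of elements of degree $q$. Write each element of degree $p$
as a sorted $p$-tuple of variables. Each projection of this set of tuples to
$q$ coordinates has at most $h_q$ elements. For $1\leq q\leq p$, the
Loomis-Whitney inequality \cite{LW} therefore gives
$c^{\binom{p-1}{q-1}}\leq h_q^{\binom pq}$, that is, $h_q\geq c^{q/p}$.
Hence $\beta(z)\geq\max\{p+1,c\}$, and for $c\geq2$,
\[
\beta(z)\geq\sum_{q=1}^pc^{q/p}\geq p\int_0^1c^x\,dx
=\frac{p(c-1)}{\log c}\geq\frac{pc}{1+\log c}.
\]
We treat the terms with $c=1$, including $z=1$, separately. The sum is then at
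most
\[
\sum_{p=0}^{V-1}\frac1{p+1}+\sum_{p=1}^V\sum_{c=2}^V\frac{1+\log V}{pc}
\leq(1+\log V)+(1+\log V)^2\log V,
\]
which is at most $(1+\log V)^3$.
\end{proof}

\begin{theorem}\label{fixedspace}
Let $H:\N^k\to\N$ be a bounded function with positive values and $H(\bz)=1$.
Set
\[
\cO_H:=\{w\in W\mid\ell(w,\ba\wedge\deg w)\leq H(\ba)
\text{ for all }\ba\in\N^k\}
\]
and $H^{\dagger}(\bd):=|\cO_H\cap W(\bd)|$.
\begin{enumerate}
\item[$(i)$] If $H$ is the Hilbert function of a zero-dimensional subscheme of
$\pnk$, then $H\leq H^{\dagger}$.
\item[$(ii)$] Conversely, if $H\leq H^{\dagger}$, then there is an ACM set of
distinct points $\Y\subseteq\pnk$ with
\[
H\leq H_{\Y}\leq H\,(1+\log H)^{3k}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $(i)$, let $w\in W(\bd)$ be one of the $H(\bd)$ monomials given by Lemma
\ref{multilex}. For any $\ba$ we have $\ba\wedge\deg w\leq\bd$. Since $H$ is
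nondecreasing,
\[
\ell(w,\ba\wedge\deg w)\leq H(\ba\wedge\deg w)\leq H(\ba).
\]
So $w\in\cO_H$.

For $(ii)$, fix $\bd$ and put $V=H(\bd)$. If $w\in\cO_H\cap W(\bd)$, then
$\prod_i\beta(w_i)=\ell(w,\deg w)\leq V$. Lemma \ref{harmonic} now gives
\[
H^{\dagger}(\bd)\leq\sum_{w\in\cO_H\cap W(\bd)}
\frac{V}{\beta(w_1)\cdots\beta(w_k)}\leq V(1+\log V)^{3k}.
\]
In particular $\cO_H$ is finite, because $H$ is bounded. It contains $1$ and is
closed under taking divisors. So it is the monomial basis of an artinian
quotient $B$ of $\kk[x_{i,j}\mid i\in[k],\ j\geq1]$. By
\cite[Theorem 3.11]{VT2}, there is an ACM set of distinct points
$\Y\subseteq\pnk$ with
\[
H_{\Y}(\bd)=\sum_{\ba\leq\bd}\dim_{\kk}B_{\ba}=H^{\dagger}(\bd)
\quad\text{for all }\bd.\qedhere
\]
\end{proof}

\begin{remark}
The exponent $3k$ is probably not optimal, but it cannot be replaced by a
number smaller than $k-1$. A general set of $s$ points in $(\pr^1)^k$ has
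$H(\ba)=\min\{s,\prod_i(a_i+1)\}$. Suppose that $\Y\subseteq(\pr^1)^k$ is ACM
and $H_{\Y}\geq H$. Then the artinian reduction of $\Y$ is nonzero in every
degree $\ba$ with $\prod_i(a_i+1)\leq s$. The number of these degrees is
asymptotic to $s(\log s)^{k-1}/(k-1)!$, and it is a lower bound for $|\Y|$.
\end{remark}

\end{document}
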